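\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{On Best-of-Both-Worlds Fair Allocations with\\ Personalized Bi-Valued Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ additive agents and $m$ indivisible goods, where agent $i$ values each good at one of two personal values $a_i>b_i>0$. Jin and Tao, and independently Byrka, Malinka and Ponitka, proved that such instances have EFX allocations.

We show that one can always compute, in polynomial time, an \emph{envy-free lottery} over EFX allocations. For bi-valued goods this was previously known when all agents have the same ratio $r_i=a_i/b_i$. Our lottery is envy-free in the sense of stochastic dominance of utilities. Each of its outcomes gives every agent $i$ her groupwise maximin share (GMMS) up to less than $b_i$, and in full if $r_i$ is an integer. Each outcome is also Pareto-optimal, provided that ratios with the same ceiling are equal. With integer ratios, therefore, ex-ante envy-freeness, EFX, GMMS and Pareto-optimality can be had together.

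For fractional ratios some loss in the maximin guarantee is necessary: Pareto-optimality is incompatible even with pairwise maximin shares, already for the values $5$ and $3$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
When goods cannot be split, envy may be unavoidable. One response is to bound the envy that remains. An allocation is \emph{envy-free up to any good} (EFX)~\cite{CKM} if no agent prefers a proper subset of another agent's bundle to her own bundle. A second response is to randomize, so that nobody is envious in expectation. A \emph{best-of-both-worlds} guarantee~\cite{AFSV} asks for both: a lottery that is envy-free before the draw (ex ante) and nearly envy-free after it (ex post).

\paragraph{EFX and personalized bi-valued utilities.}
Amanatidis et al.~\cite{ABFHV} proved that EFX allocations exist when all agents use the same two values. Jin and Tao~\cite{JT} and Byrka et al.~\cite{BMP} extended this to \emph{personalized bi-valued utilities}, where the two values depend on the agent, and gave polynomial-time algorithms. Davidiuk and Ignatiev~\cite{DI} then showed that Pareto-optimality can be added. These results concern a single allocation, in which one agent may well envy another.

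\paragraph{Envy-free lotteries.}
For a common pair of values, Bu et al.~\cite{BLLLT} compute an envy-free lottery over EFX and Pareto-optimal allocations. With personalized values, agents who compete for a good can no longer be treated alike. Suppose that two agents value five goods at $(5,1,1,1,1)$ and $(2,1,1,1,1)$. If agent~2 gets the first good together with another good, EFX fails for agent~1. If she gets it alone, EFX fails for agent~2. So agent~1 must receive it with probability one. In general, some agents must win a contested good for sure while others share such goods by lottery, and the compensation has to be fair to all of them.

\paragraph{Maximin shares.}
The \emph{groupwise maximin share} guarantee (GMMS)~\cite{BBMN} says that no agent could secure more by redividing the goods of any group that contains her and taking the worst part. It implies the maximin share guarantee (MMS)~\cite{Budish}, the pairwise guarantee (PMMS)~\cite{CKM} and, for positive values, EFX. For integer ratios, Byrka et al.~\cite{BMP} obtain PMMS, and Ebadian et al.~\cite{EPS} obtain MMS with Pareto-optimality.

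\subsection{Our Results}
Call the ratios \emph{separated} if $\ce{r_i}=\ce{r_j}$ implies $r_i=r_j$. Integer ratios are separated, and so is a common ratio. Our main result (Theorem~\ref{thm:main}) is a polynomial-time algorithm that, for \emph{arbitrary} ratios, outputs a lottery with the following properties.
\begin{itemize}
\item For every agent, the utility of her own bundle stochastically dominates the utility to her of any other agent's bundle. In particular, the lottery is envy-free ex ante.
\item Every outcome is EFX.
\item Every outcome gives agent $i$ her groupwise maximin share up to less than $b_i$, with no loss if $r_i$ is an integer.
\item Every outcome is Pareto-optimal if the ratios are separated.
\end{itemize}
This strengthens the EFX theorem of~\cite{JT,BMP} on its whole domain, and it contains the result of~\cite{BLLLT} stated above. For integer ratios it raises the PMMS guarantee of~\cite{BMP} and the MMS guarantee of~\cite{EPS} to GMMS. To our knowledge, neither an envy-free lottery over EFX allocations for personalized ratios nor the existence of GMMS allocations for personalized integer ratios was known.

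Our second result (Theorem~\ref{thm:limit}) is an instance with the common ratio $5/3$ in which no allocation is both PMMS and Pareto-optimal. Hence the loss in the third property cannot be removed while keeping the fourth.

We do not obtain Pareto-optimality for ratios that are not separated. On those instances our theorem and that of~\cite{DI} are incomparable.

\subsection{Related Work}
\paragraph{Lotteries.}
Aziz et al.~\cite{AFSV} combine ex-ante envy-freeness with envy-freeness up to one good for all additive utilities. Babaioff et al.~\cite{BEF} obtain stochastic envy-freeness and EFX for matroid rank utilities, possibly leaving goods unallocated. Aziz~\cite{AzizBoBW} shows that ex-ante envy-freeness, ex-post EFX and ex-post Pareto-optimality are compatible for two additive agents, but not for three.

\paragraph{Shares.}
PMMS allocations need not exist for general additive utilities~\cite{AzizPMMS,Golz}. For personalized bi-valued utilities with arbitrary ratios, Zhang~\cite{Zhang} proves that MMS allocations exist, and an epistemic relaxation of GMMS is established in~\cite{EPMMS}. Hosseini and Pathak~\cite{HP} combine EFX with the $1$-out-of-$\ce{(7n-1)/6}$ maximin share. Lin et al.~\cite{LWZ} show that in this domain EFX implies a $2/3$-approximation of GMMS.

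\paragraph{Techniques.}
Markets with artificial equal budgets go back to Hylland and Zeckhauser~\cite{HZ} and Budish~\cite{Budish}, and we use the price argument for maximin shares from the latter. Peeling off tight sets of goods is standard for dichotomous preferences~\cite{BM}. Our rounding is an instance of the flow method of Budish et al.~\cite{BCKM}. The proof of Pareto-optimality uses the condition that an agent holds fewer small goods than the price of a large one, which is also the key to the certificate in~\cite{DI}. The new ingredient is a chain of nonlinear integer tariffs, randomized jointly with the budget.

\section{Preliminaries}
\label{sec:prelim}
Let $N=[n]$ be the agents and $M$ a set of $m\ge1$ goods. Agent $i$ has a set $L_i\subseteq M$ of \emph{large} goods, each worth $a_i$ to her. The other goods are \emph{small} for her and worth $b_i$. Utilities are additive. Put $r_i=a_i/b_i$ and $\delta_i=r_i-1>0$. We scale utilities so that $b_i=1$, which gives
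\[
u_i(S)=|S|+\delta_i\,|S\cap L_i|.
\]
For $A\subseteq N$, write $L(A)=\bigcup_{i\in A}L_i$.

An \emph{allocation} $\mathbf X=(X_1,\dots,X_n)$ is a partition of all of $M$. For $i\in A\subseteq N$, let $\mu_i(A,\mathbf X)$ be the maximum of $\min_t u_i(T_t)$ over all partitions $(T_1,\dots,T_{|A|})$ of $\bigcup_{j\in A}X_j$. The allocation is
\begin{itemize}
\item \emph{EFX} if $u_i(X_i)\ge u_i(X_j\setminus\{g\})$ for all $i,j$ and all $g\in X_j$;
\item \emph{GMMS} if $u_i(X_i)\ge\mu_i(A,\mathbf X)$ whenever $i\in A\subseteq N$, and \emph{PMMS} if this holds whenever $|A|=2$;
\item \emph{Pareto-optimal} if no allocation gives every agent at least as much utility and some agent more.
\end{itemize}
A \emph{lottery} is a probability distribution over allocations, and its \emph{outcomes} are the allocations of positive probability. It is \emph{stochastically envy-free} if
\[
\Pr[u_i(X_i)\ge\theta]\ \ge\ \Pr[u_i(X_j)\ge\theta]\qquad\text{for all } i,j\in N \text{ and }\theta\in\mathbb R.
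\]
Integrating over $\theta$ gives \emph{ex-ante envy-freeness}, that is, $\mathbb E[u_i(X_i)]\ge\mathbb E[u_i(X_j)]$.

If $\delta_i>m-1$, agent $i$ ranks bundles first by their number of large goods and then by their size, whatever the exact value of $\delta_i$. All the notions above depend only on how agents rank bundles. We therefore replace every $\delta_i>m-1$ by $m$. This keeps separated ratios separated, and the affected agents now have an integer ratio. From here on, $0<\delta_i\le m$.

We use two standard facts about network flows~\cite{Schrijver}.
\begin{itemize}
\item[(F1)] \emph{Hall's theorem.} Let $G\subseteq M$, and let some agents have demands $q_i\ge0$. The demands can be met fractionally, with agent $i$ using only goods of $L_i\cap G$ and each good used at most once in total, if and only if $\sum_{i\in A}q_i\le|L(A)\cap G|$ for every set $A$ of these agents. In polynomial time one can test this, find such an assignment, and find a nonempty tight set $A$ if there is one.
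\item[(F2)] \emph{Rounding.} Every rational circulation in a digraph is a convex combination of integral circulations in which the flow on each arc is the floor or the ceiling of its original flow. A combination with polynomially many terms can be computed in polynomial time.
\end{itemize}

\section{On Envy-Free Lotteries over EFX Allocations}
\label{sec:main}

\begin{theorem}\label{thm:main}
For every personalized bi-valued instance, Algorithm~\ref{alg:main} computes in polynomial time an explicit lottery with the following properties.
\begin{enumerate}
\item[(a)] The lottery is stochastically envy-free, and hence ex-ante envy-free.
\item[(b)] Every outcome is EFX.
\item[(c)] Every outcome $\mathbf X$ satisfies $u_i(X_i)\ge\mu_i(A,\mathbf X)-(1-1/|A|)\,b_i$ for all $i\in A\subseteq N$. If $r_i$ is an integer, then $u_i(X_i)\ge\mu_i(A,\mathbf X)$.
\item[(d)] If the ratios are separated, every outcome is Pareto-optimal.
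\end{enumerate}
\end{theorem}

\begin{corollary}
If all ratios are integers, one can compute in polynomial time an ex-ante envy-free lottery whose outcomes are all EFX, GMMS and Pareto-optimal.
\end{corollary}

\subsection{Technical Overview}
Each agent shops with an integer budget. Every good costs $1$, and large goods carry an additional integer surcharge that is set by a \emph{tariff}. The tariffs form a chain in which one step raises the cost of any bundle by at most $1$. The algorithm has two stages.
\begin{enumerate}
\item \textbf{Pricing.} We give all agents the same random budget, and each agent a random tariff whose mean reflects how scarce her large goods are. We choose the means so that the market clears in expectation. An agent can then imitate any other agent, which rules out ex-ante envy.
\item \textbf{Rounding.} We correlate the agents' random choices so that the market clears in every outcome, without changing any agent's distribution.
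\end{enumerate}
An agent's budget and tariff are driven by the same random number, so the larger budget tends to come with the higher tariff. This coupling does two things. It makes every realized bundle affordable to every agent up to one unit of money, which gives EFX and the maximin guarantee. It also confines an agent's possible demands to a lattice triangle that flow rounding preserves.

\subsection{The Price\&Round Method}

\begin{definition}[Tariff]
For an integer $k\ge0$, the \emph{surcharge} on the $t$-th large good under tariff $k$, and the total surcharge on $x$ large goods, are
\[
e_k(t)=\Big\lfloor\frac{k+t-1}{m}\Big\rfloor,\qquad D_k(x)=\sum_{t=1}^x e_k(t)\qquad(1\le t\le m,\ 0\le x\le m).
\]
The \emph{cost} of $S\subseteq M$ for agent $i$ is $c_{i,k}(S)=|S|+D_k(|S\cap L_i|)$.
\end{definition}

The surcharge is nondecreasing in $k$ and in $t$, and $D_0\equiv0$. Since $e_{k+1}(t)=e_k(t+1)$, we have
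\begin{equation}\label{eq:shift}
D_{k+1}(x)-D_k(x)\in\{0,1\},\qquad\text{and}\qquad D_k(x)=\fl{k/m}+D_{k+1}(x-1)\ \text{ for }x\ge1.
\end{equation}

\begin{definition}[Demand]
For an integer budget $W\ge0$, let $x_i(W,k)$ be the largest $x\in\{0,\dots,m\}$ such that
\begin{equation}\label{eq:demand}
x+D_k(x)\le W\qquad\text{and}\qquad e_k(t)<\delta_i\ \text{ for all }t\le x.
\end{equation}
Put $s_i(W,k)=W-D_k(x_i(W,k))$. The \emph{demand} of agent $i$ is the pair $(x_i,s_i)$. It stands for a bundle of $s_i\ge x_i$ goods of which $x_i$ are large. Its value is $V_i(W,k)=s_i(W,k)+\delta_i\,x_i(W,k)$.
\end{definition}

Let $U$ be uniform on $[0,1)$. For reals $B,\ell\ge0$, the \emph{random demand} of agent $i$ at $(B,\ell)$ is her demand with budget $\fl{B+U}$ and tariff $\fl{\ell+U}$. We write $\bar x_i(B,\ell)$ and $\bar s_i(B,\ell)$ for the expectations of its two coordinates.

\begin{definition}[Equilibrium]
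Give each good $g$ a \emph{level} $\lambda_g\in[0,m^2]$. The level of agent $i$ is $\ell_i=\min_{g\in L_i}\lambda_g$, or $m^2$ if $L_i=\emptyset$. A pair $(B,\lambda)$ is \emph{clearing} if there are numbers $z_{ig}\ge0$ such that
\begin{itemize}
\item[(E1)] $z_{ig}>0$ only if $g\in L_i$ and $\lambda_g=\ell_i$;
\item[(E2)] $\sum_g z_{ig}=\bar x_i(B,\ell_i)$ for every agent $i$;
\item[(E3)] $\sum_i z_{ig}\le1$ for every good $g$, with equality if $\lambda_g>0$.
\end{itemize}
A clearing pair is an \emph{equilibrium} if its \emph{volume} $\sum_i\bar s_i(B,\ell_i)$ equals $m$.
\end{definition}

\begin{algorithm}[ht]
\caption{Price\&Round}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute an equilibrium $(B,\lambda)$ and its assignment $z$ (Lemma~\ref{lem:eq}).
\STATE Form the circulation of Lemma~\ref{lem:round} and decompose it into integral circulations.
\FOR{each integral circulation}
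\STATE Give each agent $i$ the $x_i$ goods routed to her, and $s_i-x_i$ of the unrouted goods.
\ENDFOR
\RETURN these allocations, with the weights of the decomposition as probabilities.
\end{algorithmic}
\end{algorithm}

\subsection{Properties of the Demand}

\begin{lemma}\label{lem:opt}
If $c_{i,k}(S)\le W$, then $u_i(S)\le V_i(W,k)$.
\end{lemma}
\begin{proof}
Let $x=x_i(W,k)$ and $x'=|S\cap L_i|$. Then $x'+D_k(x')\le W$ and
\[
u_i(S)\le W+\sum_{t\le x'}(\delta_i-e_k(t)),\qquad V_i(W,k)=W+\sum_{t\le x}(\delta_i-e_k(t)).
\]
The terms with $t\le x$ are positive. If $x'>x$, then $x+1$ large goods are affordable, so $e_k(x+1)\ge\delta_i$ and all terms with $t>x$ are nonpositive.
\end{proof}

\begin{lemma}\label{lem:steps}
Consider the demand $(x,s)$ of an agent at $(W,k)$.
\begin{enumerate}
\item[(i)] A \emph{budget step}, to $(W+1,k)$, changes it by $(0,1)$ or by $(1,\,1-e_k(x+1))$. In the second case $x+1+D_k(x+1)=W+1$.
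\item[(ii)] A \emph{tariff step}, to $(W,k+1)$, changes it by $(0,0)$, $(0,-1)$ or $(-1,\fl{k/m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each good costs at least $1$, so $x$ grows by at most one. It grows only if $x+1$ large goods were unaffordable before and are affordable now.

(ii) The conditions~\eqref{eq:demand} become stricter, so $x$ does not grow. If $x$ is unchanged, apply the first part of~\eqref{eq:shift}. Otherwise $x-1$ satisfies~\eqref{eq:demand} under tariff $k+1$, because $e_{k+1}(t)=e_k(t+1)$. So the new demand has $x-1$ large goods, and the second part of~\eqref{eq:shift} gives the change in $s$.
\end{proof}

As $U$ runs through $[0,1)$, the random demand undergoes at most one budget step and at most one tariff step. Their probabilities are the fractional parts of $B$ and $\ell$, and their order is determined by which of these is larger. Hence $\bar x_i$ and $\bar s_i$ are continuous, and they are affine on each closed triangle cut out by the lines $B\in\mathbb Z$, $\ell\in\mathbb Z$ and $B-\ell\in\mathbb Z$. By Lemma~\ref{lem:steps}, on each triangle
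\begin{equation}\label{eq:affine}
\bar x_i(B,\ell)=\alpha+\gamma B-\beta\ell\qquad\text{with }\alpha\in\mathbb Z\text{ and }\beta,\gamma\in\{0,1\}.
\end{equation}
In particular, $\bar x_i$ is nonincreasing in $\ell$. Also $\bar x_i(B,m^2)=0$, because $\delta_i\le m$.

The next lemma is what makes exact rounding possible. The important point is that the coefficient $\kappa$ does not depend on the agent.

\begin{lemma}\label{lem:triangle}
For every $(B,\ell)$ there is an integer $\kappa\ge-1$, equal to $-1$ if $\ell=0$, with the following property. Let $(x,s)$ be the random demand of any agent at $(B,\ell)$, and let $f=s+\kappa x$. Then each of $x$, $f$ and $x+f$ takes at most two values, and these are consecutive integers.
\end{lemma}
\begin{proof}
If $\ell=0$, the tariff is always $0$. The only step is a budget step. With $\kappa=-1$ it changes $(x,f)$ by $(0,1)$ or $(1,0)$.

Let $\ell>0$, and put $W=\fl B$, $k=\fl\ell$ and $d=\fl{k/m}$. All surcharges under tariffs $k$ and $k+1$ lie in $\{d,d+1\}$.

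\emph{Case 1: there is no $h\in[m]$ with $e_k(h)=d$ and $(d+1)h=W+1$.} Take $\kappa=d$. Suppose that the budget step, under tariff $k$ or $k+1$, adds an $h$-th large good with surcharge $d$. Then the first $h$ surcharges all equal $d$, so $e_k(h)=d$, and Lemma~\ref{lem:steps}(i) gives $(d+1)h=W+1$. This is excluded. So the budget step changes $(x,f)$ by $(0,1)$ or $(1,0)$. By Lemma~\ref{lem:steps}(ii), the tariff step changes $(x,f)$ by $(0,0)$, $(0,-1)$ or $(-1,0)$. Thus each of $x$, $f$ and $x+f$ rises by at most $1$ in one step and falls by at most $1$ in the other. The claim follows.

\emph{Case 2: such an $h$ exists.} Take $\kappa=d-1$. An agent with $\delta_i\le d$ always has $x=0$ and $f\in\{W,W+1\}$. Let $\delta_i>d$. The first $h-1$ surcharges equal $d$ under both tariffs, so she always demands at least $h-1$ large goods. She can never afford $h+1$ of them. She can afford $h$ only if her budget is $W+1$ and the $h$-th surcharge is $d$. So $(x,s)$ is one of $(h-1,h-1+d)$, $(h-1,h+d)$ and $(h,h)$. The corresponding pairs $(x,f)$ are $(h-1,dh)$, $(h-1,dh+1)$ and $(h,dh)$.
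\end{proof}

\subsection{Computing an Equilibrium}

\begin{lemma}\label{lem:eq}
An equilibrium exists and can be computed in polynomial time.
\end{lemma}
\begin{proof}
We build a polygonal path of clearing pairs from $B=0$ to $B=m^2$, and find a point of volume $m$ on it. Let $\mathcal F$ be the family of functions
\[
B\mapsto(\alpha+\gamma B)/\beta,\qquad\alpha\in\mathbb Z,\quad\gamma\in\{0,\dots,n\},\quad\beta\in[n].
\]
For a given $B\in[0,m^2]$, these functions take only polynomially many values in $[0,m^2]$.

\emph{Step 1: a fixed budget $B$.} Start with $M'=M$ and $N'=\{i:L_i\ne\emptyset\}$. While $N'\neq\emptyset$, find the least $t\in[0,m^2]$ such that
\begin{equation}\label{eq:hall}
\sum_{i\in A}\bar x_i(B,t)\le|L(A)\cap M'|\qquad\text{for all }A\subseteq N'.
\end{equation}
If $t=0$, stop. If $t>0$, some set $A$ violates~\eqref{eq:hall} just below $t$, and so is tight at $t$. By~\eqref{eq:affine}, $t$ is then the value at $B$ of a function in $\mathcal F$. We can therefore find $t$ by testing polynomially many candidates with (F1).

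Take a nonempty tight set $A$ and give level $t$ to the goods of $G=L(A)\cap M'$. By (F1) and tightness, the demands of $A$ can be met from $G$, and they use all of $G$. Remove $G$ from $M'$. Remove from $N'$ every agent who has no large good left in $M'$. A removed agent $i\notin A$ has zero demand at $t$, by~\eqref{eq:hall} for $A\cup\{i\}$. For a set $A'$ of remaining agents, apply~\eqref{eq:hall} to $A\cup A'$ and subtract the equality for $A$. This shows that~\eqref{eq:hall} still holds at $t$, so the successive levels do not increase.

When the loop ends, give level $0$ to the remaining goods, and meet the demands of the remaining agents by (F1). An agent removed at level $t$ has a large good of level $t$ and none of lower level, so $\ell_i=t$. Each remaining agent has $\ell_i=0$. Hence $(B,\lambda)$ is clearing, and $\lambda_g=\varphi_g(B)$ for some $\varphi_g\in\mathcal F$, which we can find by enumeration.

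\emph{Step 2: an interval of budgets.} Cut $[0,m^2]$ at all fractions with denominator at most $n^2$. Let $I$ be one of the resulting open intervals. Two distinct functions in $\mathcal F$ never agree on $I$. Run Step~1 at the midpoint of $I$. We claim that $(B,(\varphi_g(B))_g)$ is clearing for every $B$ in the closure of $I$.

The family $\mathcal F$ contains the integer constants and the functions $B+\alpha$ for $\alpha\in\mathbb Z$. So on $I$ the levels stay in $[0,m^2]$, their order and the set of goods of level $0$ do not change, and each point $(B,\varphi_g(B))$ stays in one closed triangle. By (F1), being clearing amounts to Hall's inequalities within each level, together with equality of total demand and supply at each positive level. By~\eqref{eq:affine}, each of these conditions compares $\alpha+\gamma B-\beta\varphi_g(B)$ with an integer, where $\alpha\in\mathbb Z$ and $\beta,\gamma\in\{0,\dots,n\}$. If $\beta\ge1$, this is a comparison of two functions in $\mathcal F$. If $\beta=0$, its result can change only at a fraction with denominator at most $n$. In both cases the result is constant on $I$. Finally, (E1)--(E3) are closed conditions and $z$ is bounded, so the claim extends to the endpoints of $I$.

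\emph{Step 3: joining the pieces.} Suppose that $(B,\lambda)$ and $(B,\lambda')$ are both clearing, with agent levels $\ell_i$ and $\ell_i'$. We show that the segment between them is clearing. Let $z$ be an assignment for $\lambda$. By (E1)--(E3),
\begin{equation}\label{eq:mono}
\sum_i\bar x_i(B,\ell_i)(\ell'_i-\ell_i)\ \le\ \sum_{i,g}z_{ig}(\lambda'_g-\lambda_g)\ \le\ \sum_g(\lambda'_g-\lambda_g).
\end{equation}
Adding the same inequality with $\lambda$ and $\lambda'$ exchanged gives
\[
\sum_i\big(\bar x_i(B,\ell_i)-\bar x_i(B,\ell'_i)\big)(\ell'_i-\ell_i)\le0.
\]
Every term is nonnegative, since $\bar x_i$ is nonincreasing in the level. So every term vanishes, and~\eqref{eq:mono} holds with equality throughout. This has three consequences: $\bar x_i(B,\ell_i)=\bar x_i(B,\ell_i')$ for all $i$; $z_{ig}>0$ implies $\lambda'_g=\ell'_i$; and $\sum_iz_{ig}<1$ implies $\lambda'_g=0$.

Now take a convex combination of $\lambda$ and $\lambda'$. The level of agent $i$ is at least the same combination of $\ell_i$ and $\ell'_i$, and any good with $z_{ig}>0$ attains this bound. If she has such a good, her expected demand $\bar x_i$ is therefore unchanged. If she has none, it remains zero. So $z$ satisfies (E1)--(E3) on the whole segment.

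\emph{Step 4: the volume.} Steps 2 and 3 give a continuous path of clearing pairs with polynomially many segments. At $B=0$ the volume is $0$. Any demanded good costs at most $m$, since its surcharge is an integer less than $\delta_i\le m$. So $s_i(W,k)\ge W/m$, and at $B=m^2$ the volume is at least $m$. Along the path the volume is continuous and piecewise affine. It has polynomially many breakpoints, which occur where two levels cross or a point $(B,\lambda_g)$ meets the boundary of a triangle. We find a piece on which it takes the value $m$ and solve one linear equation. Then we compute $z$ by (F1). All numbers involved have polynomial size.
\end{proof}

\subsection{Rounding the Equilibrium}

\begin{lemma}\label{lem:round}
Given an equilibrium $(B,\lambda)$, one can compute in polynomial time a lottery such that, for every agent $i$:
\begin{enumerate}
\item[(i)] the pair $(|X_i\cap L_i|,|X_i|)$ has the distribution of her random demand at $(B,\ell_i)$;
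\item[(ii)] in every outcome, her large goods have level $\ell_i$ and her small goods have level $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa(\ell)$ be the integer given by Lemma~\ref{lem:triangle} for $(B,\ell)$. Write $\bar x_i=\bar x_i(B,\ell_i)$ and $\bar f_i=\bar s_i(B,\ell_i)+\kappa(\ell_i)\bar x_i\ge0$. By (E1)--(E3), the agents of a positive level together demand exactly the goods of that level. Since $\kappa(0)=-1$ and the volume is $m$,
\begin{equation}\label{eq:Q}
\sum_i\bar f_i+\sum_{i:\,\ell_i=0}\bar x_i\ =\ m+\sum_{g:\,\lambda_g>0}\kappa(\lambda_g)\ =:\ Q.
\end{equation}
Note that $Q$ is an integer.

Consider the following circulation. Its nodes are a root, a hub, the goods, and two nodes $i'$ and $i''$ for each agent $i$.
\begin{center}
\begin{tabular}{|l|c||l|c|}
\hline
arc & flow & arc & flow\\
\hline
root $\to g$, if $\lambda_g>0$ & $1$ & $i'\to i''$ & $\bar x_i$\\
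root $\to$ hub & $Q$ & hub $\to i''$ & $\bar f_i$\\
hub $\to g$, if $\lambda_g=0$ & $\sum_iz_{ig}$ & $i''\to$ root & $\bar x_i+\bar f_i$\\
$g\to i'$, if $z_{ig}>0$ & $z_{ig}$ & & \\
\hline
\end{tabular}
\end{center}
Flow is conserved at the hub by~\eqref{eq:Q}. Decompose the circulation by (F2), and draw an integral circulation according to the weights. Let $x_i$ and $f_i$ be its flows on $i'\to i''$ and hub $\to i''$, and put $s_i=f_i-\kappa(\ell_i)x_i$.

\emph{Distribution of $(x_i,s_i)$.} Let $Z_i$ be the set of integer points $(x,f)$ for which $x$, $f$ and $x+f$ are roundings, up or down, of $\bar x_i$, $\bar f_i$ and $\bar x_i+\bar f_i$, respectively. This set consists of corners of a unit square. It cannot contain both the lower left and the upper right corner, so it is affinely independent. A distribution on $Z_i$ is therefore determined by its mean. The pair $(x_i,f_i)$ lies in $Z_i$ and has mean $(\bar x_i,\bar f_i)$. By Lemma~\ref{lem:triangle}, the same is true of the pair $(x,f)$ obtained from the random demand. Hence $(x_i,s_i)$ is distributed as the random demand. In particular $s_i\ge x_i$.

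\emph{Feasibility.} Arcs with integral flow keep their flow. So every good of positive level is routed to exactly one agent of that level, and every good of level $0$ to at most one agent of level $0$. Moreover,~\eqref{eq:Q} holds with $x_i,f_i$ in place of $\bar x_i,\bar f_i$. It follows that $\sum_is_i=m$. Thus exactly $\sum_i(s_i-x_i)$ goods are unrouted, and they all have level $0$. Give $s_i-x_i$ of them to agent $i$.

If $\ell_i>0$, these goods are small for her. If $\ell_i=0$, her tariff is $0$, so $x_i=\min\{s_i,m\}=s_i$ and she receives none of them. This proves (i) and (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The running time follows from Lemmas~\ref{lem:eq} and~\ref{lem:round}. For the analysis, given the outcome, draw $U_j$ uniformly from those values of $U$ at which agent $j$'s random demand equals $(|X_j\cap L_j|,|X_j|)$. By Lemma~\ref{lem:round}(i), each $U_j$ is uniform on $[0,1)$. Put
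\[
W_j=\fl{B+U_j},\qquad k_j=\fl{\ell_j+U_j}.
\]
Then $c_{j,k_j}(X_j)=W_j$ and $u_j(X_j)=V_j(W_j,k_j)$.

\subsubsection{Ex-Ante Envy-Freeness}
Fix agents $i$ and $j$, and let $k'=\fl{\ell_i+U_j}$. We claim that
\begin{equation}\label{eq:imitate}
c_{i,k'}(X_j)\le W_j.
\end{equation}
If $\ell_i=0$, then $k'=0$. If $\ell_i>\ell_j$, then $X_j\cap L_i=\emptyset$ by Lemma~\ref{lem:round}(ii). In both cases the cost is $|X_j|\le W_j$. In the remaining case, $0<\ell_i\le\ell_j$. The small goods of $j$ have level $0$, so they are not in $L_i$, and $|X_j\cap L_i|\le|X_j\cap L_j|$. Also $k'\le k_j$. Hence $c_{i,k'}(X_j)\le c_{j,k_j}(X_j)=W_j$, which proves~\eqref{eq:imitate}.

By Lemma~\ref{lem:opt},
\[
u_i(X_j)\le V_i(\fl{B+U_j},\fl{\ell_i+U_j}),\qquad\text{while}\qquad u_i(X_i)=V_i(\fl{B+U_i},\fl{\ell_i+U_i}).
\]
The two right-hand sides have the same distribution. This proves (a).

\subsubsection{EFX}
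In every outcome, for all $i$ and $j$,
\begin{equation}\label{eq:plusone}
c_{i,k_i}(X_j)\le W_i+1.
\end{equation}
If $U_j\ge U_i$, then $k_i\le k'$ and $W_j\le W_i+1$, so this follows from~\eqref{eq:imitate}. If $U_j<U_i$, then $k_i\le k'+1$ and $W_j\le W_i$, so it follows from~\eqref{eq:imitate} and~\eqref{eq:shift}.

Removing any good lowers the cost by at least $1$. So $c_{i,k_i}(X_j\setminus\{g\})\le W_i$ for every $g\in X_j$, and Lemma~\ref{lem:opt} gives $u_i(X_j\setminus\{g\})\le u_i(X_i)$. This proves (b).

\subsubsection{Groupwise Maximin Shares}
Fix an outcome and $i\in A\subseteq N$. Write $k=k_i$, $x=|X_i\cap L_i|$ and $s=|X_i|$. Let $\sigma=\min\{\delta_i,e_k(x+1)\}$, or $\sigma=\delta_i$ if $x=m$. The first $x$ surcharges are at most $\sigma$, and the later ones are at least $\sigma$. Therefore
\[
D_k(x')\ge D_k(x)+\sigma(x'-x)\qquad\text{for all }x'\in\{0,\dots,m\}.
\]
Define the additive function $w(S)=|S|+\sigma|S\cap L_i|$. By the last inequality and~\eqref{eq:plusone},
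\[
w(X_j)-w(X_i)\le c_{i,k}(X_j)-c_{i,k}(X_i)\le1\qquad\text{for all }j.
\]
So every partition of $\bigcup_{j\in A}X_j$ into $|A|$ parts has a part $T$ with
\[
w(T)\le w(X_i)+1-1/|A|.
\]
If $\sigma$ is an integer, this improves to $w(T)\le w(X_i)$.

If $\sigma=\delta_i$, then $w=u_i$, and both statements of (c) follow.

Otherwise $\sigma=e_k(x+1)<\delta_i$, and $\sigma$ is an integer. Agent $i$ did not demand one more large good, so she could not afford it. That is, $x+1+D_k(x)+\sigma>W_i=s+D_k(x)$. Hence
\[
w(T)\le w(X_i)=s+\sigma x<(1+\sigma)(x+1),
\]
and $T$ contains at most $x$ large goods. It follows that
\[
u_i(T)=w(T)+(\delta_i-\sigma)|T\cap L_i|\le w(X_i)+(\delta_i-\sigma)x=u_i(X_i).
\]
This proves (c).

\subsubsection{Pareto-Optimality}
Suppose that the ratios are separated. For each integer $d\ge0$, let $\rho_d$ be the unique ratio in $(d+1,d+2]$, or $d+2$ if no agent's ratio lies there. Price a good at $p(g)=1$ if $\lambda_g=0$, and at $p(g)=\rho_{\fl{\lambda_g/m}}$ otherwise. Prices are at least $1$ and nondecreasing in the level. We show that, in every outcome and for every $T\subseteq M$,
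\begin{equation}\label{eq:support}
u_i(T)\ge u_i(X_i)\ \Longrightarrow\ p(T)\ge p(X_i),
\end{equation}
and that a strict inequality on the left gives a strict inequality on the right. Summing over the agents, a Pareto improvement would then yield $p(M)>p(M)$.

If $\ell_i=0$, then $X_i$ consists of large goods of price $1$. A set that is at least as good has at least as many goods, and a better set has more. So~\eqref{eq:support} holds.

Let $\ell_i>0$, $d=\fl{\ell_i/m}$ and $\rho=\rho_d$. All surcharges under tariff $k_i$ lie in $\{d,d+1\}$. Say that $X_i$ has $x$ large and $y$ small goods, and that $T$ has $x'$ large and $y'$ small goods. Then $p(X_i)=\rho x+y$ and $p(T)\ge\rho x'+y'$, so
\[
p(T)-p(X_i)\ \ge\ u_i(T)-u_i(X_i)+(\rho-r_i)(x'-x).
\]
We are done if the last term is nonnegative. If $r_i<\rho$, then $\delta_i\le d$ by the choice of $\rho$. So $x=0$, and the term is nonnegative.

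The only remaining case is $r_i>\rho$ and $x'>x$. Here $\delta_i>d+1$, so agent $i$ stopped at $x<m$ large goods only because she could not afford another. As in the previous subsection, this means $y<1+e_{k_i}(x+1)$. So $y\le d+1<\rho$, and $p(T)\ge\rho(x+1)>p(X_i)$. This proves (d) and completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{On Exact Maximin Shares with Fractional Ratios}
\label{sec:limit}
Parts (c) and (d) of Theorem~\ref{thm:main} suggest asking for exact GMMS and Pareto-optimality whenever the ratios are separated. This is impossible, even for pairs of agents and a common ratio.

\begin{theorem}\label{thm:limit}
There is an instance with four agents, $15$ goods and the common values $a=5$, $b=3$ in which no allocation is both PMMS and Pareto-optimal.
\end{theorem}
\begin{proof}
The agents form two teams, with the following values.
\begin{center}
\begin{tabular}{|l|c|c|c|}
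\hline
goods & $1,2,3$ & $4,5,6$ & $7,\dots,15$\\
\hline
agents 1, 2 & 5 & 3 & 3\\
\hline
agents 3, 4 & 3 & 5 & 3\\
\hline
\end{tabular}
\end{center}
Suppose that $\mathbf X$ is PMMS and Pareto-optimal.

First, each team holds its own three large goods. Otherwise, let $g$ be a large good of one team that is held by the other team. If a member of the first team held a good that is small for her, exchanging it for $g$ would be a Pareto improvement. So the first team holds at most two goods, and one of its members has utility at most $5$. Some member of the other team then holds at least seven goods. These can be split into two parts worth at least $9$ each, contradicting PMMS.

By symmetry, assume that agents 1 and 2 hold at least five of the goods $7,\dots,15$. We claim that one of them, say $j$, holds at least five goods. This is clear if they hold six or more of the goods $7,\dots,15$. If they hold exactly five, their goods split into two parts worth $15$ each. By PMMS both have utility exactly $15$, so one holds the three large goods and the other holds five small ones.

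All goods of $j$ are small for agents 3 and 4. The total utility of these two agents is at most $27$, so one of them, say $i$, has utility at most $13$. There are three cases.
\begin{itemize}
\item $u_i(X_i)\le11$. Moving one good from $j$ to $i$ gives two parts that are both worth more than $u_i(X_i)$ to her.
\item $u_i(X_i)=12$. Then $i$ holds four small goods, and her teammate holds the three large ones. These seven goods can be split into parts worth $13$ and $14$.
\item $u_i(X_i)=13$. Then $i$ holds two large goods and one small good. From $X_i\cup X_j$ she can form two disjoint parts with one large and three small goods each, worth $14$.
\end{itemize}
Each case contradicts PMMS.
\end{proof}

All utilities in this instance are integers. So in every Pareto-optimal allocation, some agent falls short of a pairwise maximin share by at least $b/3$. Theorem~\ref{thm:main} bounds this shortfall by $b/2$.

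\section{Discussions and Future Work}
We have shown that personalized bi-valued utilities always admit an envy-free lottery over EFX allocations, with a groupwise maximin guarantee in every outcome. The algorithm uses the ratios only through their ceilings, because surcharges are integers. One lottery therefore has properties (a)--(c) for all ratio profiles with the given ceilings. Its outcomes are always Pareto-optimal for the ratios rounded up.

The strongest natural statement would be that an envy-free lottery over EFX and Pareto-optimal allocations exists for \emph{all} ratios. We have neither proved nor refuted this. Two agents with ratios $1.4$ and $1.6$ can both gain by exchanging two large goods for three small ones, and our tariffs cannot tell these agents apart. The stronger requirement of fractional Pareto-optimality is already incompatible with EFX in this domain~\cite{JT}.

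It also remains open whether exact PMMS or GMMS allocations exist for fractional ratios. By Theorem~\ref{thm:limit}, any proof that they do must give up Pareto-optimality.

\end{document}
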